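\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Contraction and strong positive recurrence]{Contraction and strong positive recurrence for countable Markov shifts by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Countable Markov shifts, Strong positive recurrence, Entropy at infinity}
\subjclass[2020]{37A25, 37B10, 37D35}

\begin{abstract}
We give a short proof of the theorems of Todd and Zhao relating contraction on periodic orbits, contraction at infinity and strong positive recurrence for countable Markov shifts. It uses one inequality for weights of loops, read off from the definition of pressure, and two submultiplicative sequences. No measures or transfer operators are involved, and the $\F$-property is not needed.
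\end{abstract}

\maketitle

\section{Introduction}

The statistical behaviour of a non-compact dynamical system depends on how much weight is carried by orbits that stay away from a bounded region for a long time. For a potential $\phi$ on a countable Markov shift (CMS), Sarig's strong positive recurrence (SPR) \cite{Sar01} says that this weight is exponentially small. For weakly H\"older potentials on mixing shifts it is equivalent to a spectral gap property, and it gives exponential decay of correlations \cite{CyrSar09}. It is therefore useful to have criteria for SPR that can be tested one orbit at a time.

Todd and Zhao \cite{TodZha24} found such criteria, guided by the work of Nowicki and Sands \cite{NowSan98} on unimodal maps. They showed that the Birkhoff averages of $\phi$ on periodic orbits are uniformly below the pressure if and only if $\phi$ contracts at infinity. When the entropy at infinity is zero, they showed that these conditions are equivalent to SPR. Their proof first replaces $\phi$ by a non-positive cohomologous potential, built from the transfer operator. It then uses compactness of the space of invariant sub-probability measures \cite{IomVel21}, the fact that equilibrium states have positive entropy, conformal measures for an induced map, and the spectral decomposition.

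A related approach goes through the pressure at infinity. For weakly H\"older potentials that are bounded above, on shifts of finite entropy, R\"uhr and Sarig \cite[Theorem 8.2]{RuhSar22} showed that SPR is equivalent to a gap between the pressure and the pressure at infinity. Velozo \cite{Vel24} proved a variational principle for the latter, extending \cite{IomTodVel22}. These results also rest on the study of sequences of invariant measures.

Here we prove the theorems of \cite{TodZha24} directly from the definition of the Gurevich pressure. Suppose the pressure is zero. Then the loops which return exactly $k$ times to a given state have total weight bounded independently of $k$ (Lemma~\ref{lem:kraft}). We use this twice.
\begin{itemize}
\item A loop with $k$ returns can be given one extra detour in $k$ different ways, so its own weight is $O(1/k)$.
\item A path which avoids a given state can be completed to a first return loop at that state, so such paths, between finitely many endpoints, have finite total weight.
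\end{itemize}
Each observation shows that a submultiplicative sequence tends to zero, and such a sequence must decay exponentially. This disposes of the paths that visit a finite set of states frequently. The remaining paths are exactly those controlled by the hypotheses at infinity.

Several ingredients have earlier sources. Lemma~\ref{lem:kraft} is a form of the known fact that the induced pressure is non-positive \cite{Sar01}, and we prove it in the manner of the Kraft--McMillan inequality \cite{McM56}. Modifying an orbit to produce many orbits of similar weight is a standard way to separate Birkhoff averages from the pressure; see Climenhaga and Cyr \cite{CliCyr19} and the references there. In that paper a positive proportion of the orbit is modified, and the entropy gained is balanced against the errors. We need only a single modification. Passing from weak decay to exponential decay by submultiplicativity is familiar from the Datko--Pazy theorem \cite{Paz83}, and sums over paths avoiding a state are classical \cite{Ver67}. Finally, the closing argument in Lemma~\ref{lem:UCS-CRC} and the division into frequent and rare visits are as in \cite{TodZha24}, where the latter follows \cite{DobTod23}.

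Section~\ref{sec:defs} contains the definitions and the two main statements, Theorems~\ref{thm:contract} and~\ref{thm:UCS-SPR}. These are proved in Sections~\ref{sec:contract} and~\ref{sec:SPR} respectively. Section~\ref{sec:examples} illustrates the role of the hypotheses.

\section{Definitions and main theorems}\label{sec:defs}

\textit{Notation.} We write $\#E$ for the cardinality of $E$, and use the conventions $\sup\emptyset=\log0=-\infty$.

\subsection{Countable Markov shifts}

Fix a directed graph whose set of vertices, or \emph{states}, is $\N=\{1,2,\dots\}$. The associated CMS is the set $\Sigma$ of infinite paths $x=(x_0,x_1,\dots)$ in the graph, with the left shift $\sigma$. We assume that it is \emph{topologically transitive}: every state can be reached from every other.

A finite path $w=(w_0,\dots,w_n)$ has \emph{length} $|w|=n\ge0$, its number of edges, and defines the cylinder $[w]=\{x\in\Sigma: x_i=w_i\text{ for }0\le i\le n\}$. If $u$ ends where $v$ begins, then $uv$ is the path of length $|u|+|v|$ which follows $u$ and then $v$.

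For $\phi:\Sigma\to\R$ put $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$, and let $var_k(\phi)$ be the supremum of $|\phi(x)-\phi(y)|$ over pairs $x,y$ with the same first $k$ symbols. We say that $\phi$ has \emph{summable variations} if $B_\phi:=\sum_{k\ge2}var_k(\phi)<\infty$.

\subsection{Pressure, recurrence and contraction}

For a state $a$ let
$$Z_n(\phi,a):=\sum_{\sigma^nx=x,\ x_0=a}e^{S_n\phi(x)},$$
and let $Z_n^*(\phi,a)$ be the part of this sum where $x_i\ne a$ for $0<i<n$. The \emph{Gurevich pressure} is
$$P(\phi):=\limsup_{n\to\infty}\frac1n\log Z_n(\phi,a).$$
For $\phi$ with summable variations it is greater than $-\infty$ and does not depend on $a$, see \cite{Sar99}. The topological entropy is $h_{top}=P(0)$.

\begin{definition}[Strong positive recurrence]
The potential $\phi$ is \emph{SPR} if there is a state $a$ with
\begin{equation}\label{eq:SPR}
\limsup_{n\to\infty}\frac1n\log Z_n^*(\phi,a)<P(\phi).
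\end{equation}
\end{definition}

This is the form of SPR used in the proofs of \cite{TodZha24}. Its equivalence with Sarig's definition by the discriminant is well known, and is checked in Remark~\ref{rem:discr}.

\begin{definition}[Entropy and contraction at infinity]
For $n,M,q\in\N$, let $B(n,M,q)$ be the set of paths $w$ of length $n$ such that
$$w_0,w_n\le q\quad\text{and}\quad\#\{0\le i\le n:w_i\le q\}\le\frac{n+1}M.$$
Put
\begin{align*}
h_\infty(M,q)&:=\limsup_{n\to\infty}\frac1n\log\#B(n,M,q),\\
\delta_{\phi,\infty}(M,q)&:=\limsup_{n\to\infty}\ \sup\left\{\frac1nS_n\phi(x):x\in[w],\ w\in B(n,M,q)\right\},
\end{align*}
and then
$$h_\infty:=\liminf_{q\to\infty}\liminf_{M\to\infty}h_\infty(M,q),\qquad
\delta_{\phi,\infty}:=\liminf_{q\to\infty}\liminf_{M\to\infty}\delta_{\phi,\infty}(M,q).$$
\end{definition}

\subsection{Main theorems}

The first result is \cite[Theorem 2.6]{TodZha24}. There the shift is also required to have the \emph{$\F$-property}, meaning that each state lies on only finitely many loops of each length. We do not assume this.

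\begin{theorem}\label{thm:contract}
Suppose that $\Sigma$ is a topologically transitive CMS and that $\phi$ has summable variations and $P(\phi)<\infty$. The following three conditions are equivalent.
\begin{enumerate}
\item[(UCS)] Uniformly contracting structure:
$$\chi_{per}(\phi):=\sup\left\{\frac1nS_n\phi(x):n\in\N,\ \sigma^nx=x\right\}<P(\phi).$$
\item[(CRC)] Compact returns contract: for every $q\in\N$ there are $C_q\in\R$ and $\lambda_q>0$ such that
$$S_n\phi(x)\le C_q+n\left(P(\phi)-\lambda_q\right)\quad\text{whenever }n\in\N\text{ and }x_0,x_n\le q.$$
\item[(CI)] Contraction at infinity: $\delta_{\phi,\infty}<P(\phi)$.
\end{enumerate}
\end{theorem}

The second result contains \cite[Theorem 2.7]{TodZha24}.

\begin{theorem}\label{thm:UCS-SPR}
Let $\Sigma$ and $\phi$ be as in Theorem~\ref{thm:contract}. Then SPR implies (UCS). If $h_\infty=0$, then (UCS) and SPR are equivalent.
\end{theorem}

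The version for $h_\infty>0$, which is \cite[Theorem 4.1]{TodZha24}, is proved along the way as Theorem~\ref{thm:CI-SPR}.

\begin{remark}
In \cite{TodZha24}, (CRC) is written as $S_n\phi(x)\le C_q-n\lambda_q$ with $\lambda_q>P(\phi)$. This is our condition when $P(\phi)=0$, the normalisation used in their proofs. For other values of the pressure it has to be read as above, because (UCS) and (CI) are unchanged when a constant is added to $\phi$.
\end{remark}

\begin{remark}
We use that the alphabet is infinite only to know that each state has at least two first return loops. So the proofs also cover finite alphabets, unless $\Sigma$ is a single periodic orbit. That case must be excluded, since there (CI) and SPR hold but (UCS) fails.
\end{remark}

\section{Proof of Theorem~\ref{thm:contract}}\label{sec:contract}

All the conditions we consider are invariant under adding a constant to $\phi$, so from now on $P(\phi)=0$.

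Define the \emph{weight} of a path $w$, and of a set $E$ of paths, by
$$W(w):=\sup_{x\in[w]}e^{S_{|w|}\phi(x)},\qquad W(E):=\sum_{w\in E}W(w).$$
On $[w]$ the function $S_{|w|}\phi$ varies by at most $B_\phi$. Hence $0<W(w)<\infty$ and
\begin{equation}\label{eq:dist}
e^{-B_\phi}W(w)\le e^{S_{|w|}\phi(x)}\le W(w)\quad\text{for }x\in[w].
\end{equation}
Since $\sigma^{|u|}$ maps $[uv]$ onto $[v]$, it follows that
\begin{equation}\label{eq:mult}
e^{-B_\phi}W(u)W(v)\le W(uv)\le W(u)W(v).
\end{equation}

A \emph{$q$-path} is a path $w$ of length $n\ge1$ with $w_0,w_n\le q$. Its number of \emph{visits} is $N_q(w):=\#\{1\le i\le n:w_i\le q\}$. Straight from the definition of $B(n,M,q)$, a $q$-path $w$ of length $n$ satisfies
\begin{equation}\label{eq:dichotomy}
w\in B(n,M,q)\qquad\text{or}\qquad N_q(w)>\frac nM-1.
\end{equation}

A \emph{loop at $a$} is a path of positive length from $a$ to $a$. Loops at $a$ of length $n$ correspond bijectively, by repetition, to points $x$ with $\sigma^nx=x$ and $x_0=a$. Let $R_a$ be the set of \emph{first return loops}, those which meet $a$ only at their ends. Every loop at $a$ is a concatenation of elements of $R_a$ in exactly one way, and we write $R_a^k$ for the set of loops with $k$ factors. By transitivity every state lies on some element of $R_a$, so $R_a$ is infinite.

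For each pair of states fix a shortest path $\gamma_{a,b}$ from $a$ to $b$, of length zero if $a=b$. If $w$ is a $q$-path of length $n$ and $a\le q$, we close $w$ up to the loop
$$\langle w\rangle_a:=\gamma_{a,w_0}\,w\,\gamma_{w_n,a}.$$
For each $q$ only finitely many connecting paths occur, so by \eqref{eq:mult} there is a constant $D_q$ with
\begin{equation}\label{eq:close}
W(w)\le D_q\,W(\langle w\rangle_a)\quad\text{for all $q$-paths $w$ and all }a\le q.
\end{equation}

\begin{lemma}\label{lem:UCS-CRC}
(UCS) implies both (CRC) and (CI).
\end{lemma}

\begin{proof}
Let $\lambda=-\chi_{per}(\phi)>0$. Suppose that $x_0,x_n\le q$. Let $y$ be the periodic point given by $\langle(x_0,\dots,x_n)\rangle_1$, and let $m\ge n$ be the length of this loop. By \eqref{eq:dist} and \eqref{eq:close},
$$S_n\phi(x)\le\log D_q+B_\phi+S_m\phi(y)\le\log D_q+B_\phi-n\lambda.$$
This is (CRC). It also gives $\delta_{\phi,\infty}(M,q)\le-\lambda$ for all $M$ and $q$, hence (CI).
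\end{proof}

The next lemma is the only place in the proofs of the theorems where we use that the pressure is zero.

\begin{lemma}\label{lem:kraft}
For every state $a$ and every $k\ge1$ we have $W(R_a^k)\le e^{B_\phi}$.
\end{lemma}

\begin{proof}
Take a finite set $E\subset R_a^k$ and $t>0$, and put
$$s:=\sum_{w\in E}e^{-B_\phi}W(w)e^{-t|w|}.$$
A concatenation of $m$ elements of $E$ is a loop at $a$ of length at least $m$. It determines $m$ and the $m$ elements, as we see by cutting it at every $k$-th return to $a$. Applying \eqref{eq:dist} to each of these elements along the corresponding periodic point gives
$$\sum_{m\ge N}s^m\le\sum_{n\ge N}e^{-tn}Z_n(\phi,a).$$
As $P(\phi)=0$, the right-hand side is finite for large $N$, so $s<1$. Now let $t\to0$ and take the supremum over $E$.
\end{proof}

We will twice use the following fact about sequences $(u_k)_{k\ge1}$ in $[0,\infty)$:
\begin{equation}\label{eq:submult}
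u_{k+l}\le u_ku_l\text{ for all }k,l,\text{ and }u_k\to0
\quad\Longrightarrow\quad u_k\le Ce^{-\eta k}
\end{equation}
for some $C,\eta>0$ and all $k$. Indeed, choose $m$ with $u_m\le1/2$; then $u_{jm+i}\le2^{-j}u_i$ for $1\le i\le m$ and $j\ge0$.

\begin{lemma}\label{lem:single}
For every $q$ there are $C,\eta>0$ such that $W(w)\le Ce^{-\eta N_q(w)}$ for all $q$-paths $w$.
\end{lemma}

\begin{proof}
Let $U_k$ be the supremum of $W(w)$ over $q$-paths with $N_q(w)=k$. Cutting a path at its $k$-th visit and using \eqref{eq:mult} gives $U_{k+l}\le U_kU_l$. By \eqref{eq:submult}, it is enough to bound $U_k$ by a constant multiple of $1/k$.

For each $a\le q$ fix two distinct loops in $R_a$, and let $c>0$ be the smallest weight of these $2q$ loops. Let $w$ be a $q$-path with $N_q(w)=k$. Some state $a\le q$ accounts for at least $k/q$ of its visits, so
$$\langle w\rangle_a=r_1\cdots r_j\quad\text{with }r_i\in R_a\text{ and }j\ge k/q.$$
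For $1\le i\le j$, let $s_i$ be one of the two fixed loops at $a$, chosen so that $s_i\ne r_i$, and put
$$v_i:=r_1\cdots r_{i-1}\,s_i\,r_i\cdots r_j\in R_a^{j+1}.$$
The loops $v_1,\dots,v_j$ are distinct: if $i<i'$, then the $i$-th factor of $v_i$ is $s_i$, while that of $v_{i'}$ is $r_i$. By \eqref{eq:mult}, each has weight at least $ce^{-2B_\phi}W(\langle w\rangle_a)$. So Lemma~\ref{lem:kraft} gives
$$j\,ce^{-2B_\phi}W(\langle w\rangle_a)\le W(R_a^{j+1})\le e^{B_\phi}.$$
With \eqref{eq:close} we conclude that $U_k\le qD_qe^{3B_\phi}/(ck)$.
\end{proof}

\begin{proposition}\label{prop:UCS}
If $\delta_{\phi,\infty}(M,q)<0$ for some $M$ and $q$, then (UCS) holds.
\end{proposition}

\begin{proof}
By hypothesis there is $\eps>0$ such that $W(w)\le e^{-\eps n}$ for all $w\in B(n,M,q)$, once $n$ is large. By \eqref{eq:dichotomy} and Lemma~\ref{lem:single}, every other $q$-path of length $n$ has weight at most $Ce^{\eta}e^{-\eta n/M}$. Thus, with $\lambda=\min\{\eps,\eta/M\}$, there is $C'$ such that
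$$W(w)\le C'e^{-\lambda|w|}\quad\text{for all sufficiently long $q$-paths }w.$$
Now let $\sigma^nx=x$ and put $w^{(m)}=(x_0,\dots,x_{mn})$. This is an $x_0$-path, and $\langle w^{(m)}\rangle_1$ is a $q$-path of length at least $mn$. So for large $m$, \eqref{eq:close} gives
$$e^{mS_n\phi(x)}\le W(w^{(m)})\le D_{x_0}C'e^{-\lambda mn}.$$
Letting $m\to\infty$, we get $\frac1nS_n\phi(x)\le-\lambda$. Since $\lambda$ does not depend on $x$, (UCS) holds.
\end{proof}

Each of (CRC) and (CI) implies the hypothesis of Proposition~\ref{prop:UCS}: the first gives $\delta_{\phi,\infty}(1,1)\le-\lambda_1$, and for the second this is the definition of $\delta_{\phi,\infty}$. Together with Lemma~\ref{lem:UCS-CRC}, this proves Theorem~\ref{thm:contract}.

\section{Proof of Theorem~\ref{thm:UCS-SPR}}\label{sec:SPR}

If (UCS) holds and $h_\infty=0$, then $\delta_{\phi,\infty}+h_\infty<0$ by Lemma~\ref{lem:UCS-CRC}. So in this case SPR is a consequence of the following theorem.

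\begin{theorem}\label{thm:CI-SPR}
Let $\Sigma$ and $\phi$ be as in Theorem~\ref{thm:contract}. If $h_\infty<\infty$ and $\delta_{\phi,\infty}+h_\infty<P(\phi)$, then $\phi$ is SPR.
\end{theorem}

The sum is well defined, since $\delta_{\phi,\infty}\le P(\phi)$ by Lemma~\ref{lem:single}. In \cite{TodZha24} it is assumed that $h_{top}<\infty$. This implies our assumption: the map $w\mapsto\langle w\rangle_1$ on $q$-paths is at most $q^2$-to-one and changes lengths by a bounded amount, so $h_\infty\le h_{top}$.

For the proof we need an analogue of Lemma~\ref{lem:single} for sums of weights. Given $q$, let $\T_k$ be the set of $q$-paths $w$ such that $N_q(w)=k$ and $w_i\ne1$ for $0<i<|w|$.

\begin{lemma}\label{lem:taboo}
For every $q$ there are $C,\eta>0$ such that $W(\T_k)\le Ce^{-\eta k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Cutting at the $k$-th visit maps $\T_{k+l}$ injectively into $\T_k\times\T_l$, so $W(\T_{k+l})\le W(\T_k)W(\T_l)$ by \eqref{eq:mult}.

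Being shortest paths, $\gamma_{1,b}$ meets the state $1$ only at its start and $\gamma_{b,1}$ only at its end. Hence $\langle w\rangle_1\in R_1$ for every $w\in\bigcup_k\T_k$. Moreover, $w$ is determined by $\langle w\rangle_1$ together with its two endpoints. So \eqref{eq:close} and Lemma~\ref{lem:kraft} give
$$\sum_{k\ge1}W(\T_k)\le q^2D_q\,W(R_1)<\infty.$$
The lemma now follows from \eqref{eq:submult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CI-SPR}]
Choose real numbers $h>h_\infty$ and $\delta>\delta_{\phi,\infty}$ with $h+\delta<0$. Then choose $M_1,q_1,M_2,q_2$ with
$$h_\infty(M_1,q_1)<h,\qquad\delta_{\phi,\infty}(M_2,q_2)<\delta,$$
and set $M=\max\{M_1,M_2\}$ and $q=\max\{q_1,q_2\}$.

We divide the loops in $R_1$ of length $n$ according to \eqref{eq:dichotomy}. Those in $B(n,M,q)$ lie in both $B(n,M_1,q_1)$ and $B(n,M_2,q_2)$. So for large $n$ there are at most $e^{nh}$ of them, each of weight at most $e^{n\delta}$. Each of the others lies in $\T_k$ for some $k>n/M-1$. Therefore, for large $n$,
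$$Z_n^*(\phi,1)\le e^{n(h+\delta)}+\sum_{k>n/M-1}W(\T_k).$$
By Lemma~\ref{lem:taboo} the right-hand side decays exponentially in $n$, which gives \eqref{eq:SPR}.
\end{proof}

The other direction needs no assumption on $h_\infty$.

\begin{proposition}\label{prop:SPR-UCS}
SPR implies (UCS).
\end{proposition}

\begin{proof}
Neither condition depends on how the states are labelled, so we may assume that \eqref{eq:SPR} holds with $a=1$. By \eqref{eq:dist}, there is $\eps>0$ such that $W(r)\le e^{-\eps|r|}$ for all sufficiently long $r\in R_1$. By Lemma~\ref{lem:kraft}, $W(r)\le e^{B_\phi}$ for all $r\in R_1$. Hence there is $K\ge1$ with
$$W(r)\le Ke^{-\eps|r|}\quad\text{for all }r\in R_1.$$
A path $w\in B(n,M,1)$ is a concatenation of at most $(n+1)/M$ elements of $R_1$, so $W(w)\le K^{(n+1)/M}e^{-\eps n}$ by \eqref{eq:mult}. Thus
$$\delta_{\phi,\infty}(M,1)\le\frac{\log K}M-\eps.$$
This is negative for large $M$, and Proposition~\ref{prop:UCS} gives (UCS).
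\end{proof}

Theorem~\ref{thm:UCS-SPR} is now proved.

\begin{remark}\label{rem:discr}
For completeness we check that \eqref{eq:SPR} agrees with Sarig's definition; see also \cite[Lemma 2.1]{RuhSar22}. Let $\Pi(p)$ be the pressure of the potential induced by $\phi+p$ on $[a]$, and let $p^*=\sup\{p:\Pi(p)<\infty\}$. That definition asks that $\Delta_a[\phi]:=\Pi(p^*)$ be positive, where $\Pi(\infty)$ is read as a limit.

The induced system is the full shift on $R_a$. So by \eqref{eq:dist} and \eqref{eq:mult},
$$\Pi(p)=\lim_{k\to\infty}\frac1k\log\Lambda_k(p),\quad\text{where }\Lambda_k(p):=\sum_{w\in R_a^k}W(w)e^{p|w|},$$
and $\Pi(p)$ is finite exactly when $\Lambda_1(p)$ is. Lemma~\ref{lem:kraft} gives $\Pi(0)\le0$, and so $p^*=-\limsup_n\frac1n\log Z_n^*(\phi,a)\ge0$.

If \eqref{eq:SPR} fails, then $p^*=0$ and $\Delta_a[\phi]\le0$. If it holds, take $0<p<p^*$. Then $\sum_k\Lambda_k(p)\ge\sum_ne^{pn}Z_n(\phi,a)=\infty$, so $\Pi(p)\ge0$. Since every loop in $R_a^k$ has length at least $k$, we get $\Delta_a[\phi]\ge\Pi(p)+p^*-p>0$.
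\end{remark}

\section{Examples}\label{sec:examples}

We use bouquet graphs, as in \cite[Section 5]{TodZha24}. Take countably many loops $\ell$, of lengths at least $2$, which share the state $1$ and are otherwise disjoint. Choose numbers $p_\ell>0$ with $\sum_\ell p_\ell=1$. Let $\phi=\log p_\ell$ on the cylinder of the first edge of $\ell$, and $\phi=0$ elsewhere. Then $B_\phi=0$. Also $Z_n(\phi,1)$ is the renewal sequence of a probability distribution, so it is bounded and not summable, and $P(\phi)=0$. Moreover,
$$\chi_{per}(\phi)=\sup_\ell\frac{\log p_\ell}{|\ell|},\qquad Z_n^*(\phi,1)=\sum_{|\ell|=n}p_\ell.$$

\subsection{Shifts without the $\F$-property}

Take infinitely many loops of length $2$, with total weight $1/2$, and one loop of each length $n\ge3$. The $\F$-property fails, but Theorem~\ref{thm:contract} still applies. If the loop of length $n\ge3$ has weight $2^{1-n}$, then $\chi_{per}(\phi)\le-\frac12\log2$ and all three conditions hold. If its weight is proportional to $n^{-2}$, then $\chi_{per}(\phi)=0$ and all three fail.

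\subsection{A hypothesis on $h_\infty$ is needed}

This example is, up to minor changes, from \cite[Section 5.3]{TodZha24}. For each $n\ge2$ take $2^n$ loops of length $n$, each of weight $c2^{-n}n^{-3}$, where $c^{-1}=\sum_{n\ge2}n^{-3}$. Then $\chi_{per}(\phi)=-\log2$, so (UCS) holds. However, $Z_n^*(\phi,1)=cn^{-3}$ for $n\ge2$. Every other state lies on a single loop $\ell$, and inserting a loop of length $n$ at the state $1$ shows that its first return sums do not decay exponentially either. So SPR fails, and the converse of Proposition~\ref{prop:SPR-UCS} is false in general.

\end{document}
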